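\documentclass[12pt,leqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{\sc Remark}
\newtheorem{example}[theorem]{\sc Example}

\newcommand{\bR}{\mathbb R}
\newcommand{\bP}{\mathbb P}
\newcommand{\bX}{\mathbb X}
\newcommand{\cM}{\mathcal M}
\newcommand{\D}{\mathrm D}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\graph}{graph}
\DeclareMathOperator{\tr}{tr}
\renewcommand{\labelenumi}{\textup{(\alph{enumi})}}

\begin{document}

\title[Regularity at infinity: short proofs]{Short proofs of the Morse-Sard
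theorem at infinity and of the equivalence of regularity conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give short proofs of the two principal theorems of Dias, Ruas and Tib\u ar
on real mappings at infinity. Their Morse-Sard theorem follows from the
ordinary Sard theorem for the mapping $(f,1/\|x\|)$, after dividing a
polynomial by a power of its last variable. No Thom stratification is needed.
Their equivalence of three regularity conditions follows from one inequality of
linear algebra, evaluated along one arc, and from the Cauchy-Binet formula.
\end{abstract}

\maketitle

\section{Introduction}

Let $f:\bR^n\to\bR^p$, $n>p>0$, be semi-algebraic and of class $C^2$. As $f$
need not be proper, its fibres may change their topology over a regular value,
as those of $x_1+x_1^2x_2$ do over $0$. To locate the \emph{bifurcation set}
$B(f)$, outside which $f$ is locally trivial, one must therefore control $f$
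near infinity.

For $p=1$, N\'emethi and Zaharia \cite{NZ} did this by transversality to large
spheres, Parusi\'nski \cite{Pa} by the \emph{Malgrange condition}, and Siersma
and Tib\u ar \cite{ST} by \emph{$t$-regularity}. For $p>1$ the Malgrange
condition has two extensions. One is due to Gaffney \cite{Ga}. The other is due
to Rabier \cite{Ra}, and Kurdyka, Orro and Simon \cite{KOS} showed that the set
$K_\infty(f)$ of values where it fails has dimension less than $p$. Jelonek
\cite{Je} proved that the two extensions agree.

Dias, Ruas and Tib\u ar established two main results. By
\cite[Theorem 3.1]{DRT}, both extensions are equivalent to $t$-regularity at
each point at infinity. By \cite[Theorem 5.7]{DRT}, the set $S(f)$ of values
where transversality to large spheres fails has dimension less than $p$, and
$f$ is locally trivial away from $S(f)$ and the critical values. We reprove
both results, under their original hypotheses, as Theorems \ref{t:equiv} and
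\ref{t:sard}.

We know of two earlier ways to bound $\dim S(f)$ for arbitrary $p$. The proof
in \cite{DRT} builds a Thom stratification at infinity, uses an invariance
property of relative conormal spaces, and passes through $t$-regularity.
Alternatively, one proves $S(f)\subset K_\infty(f)$, as Dias and Tib\u ar
\cite[\S2.3]{DT} do directly for polynomials, and then invokes the theorem of
\cite{KOS}, see also \cite{VV}. Our proof, in \S\ref{ss:b}, needs none of this.
By Sard's theorem, the critical values of $(f,1/\|x\|)$ satisfy a nontrivial
polynomial equation $P(t,\sigma)=0$. We may assume that $\sigma$ does not
divide $P$, and then $P(t,0)=0$ is a nontrivial equation for $S(f)$. We do not
obtain in this way the bound of \cite{KOS} for the larger set $K_\infty(f)$.

This argument has two close relatives. Loi and Zaharia \cite{LZ} proved the
finiteness of $S(f)$ for functions on $\bR^n$ by differentiating a
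two-parameter family of tangency points. For a complex polynomial in two
variables, the critical values at infinity are classically read off the leading
coefficient of a discriminant, see \cite{Ha} and \cite[\S4]{CK}. For the
fibration statement we claim no new idea. We use vector fields tangent to
spheres, as in \cite{NZ,LZ}, and we patch the fields before integrating, so
that no trivializations have to be glued.

In the equivalence theorem, the difficulty is that $t$-regularity involves only
$n-1$ of the partial derivatives of $f$. The proof in \cite{DRT} recovers the
last one from an auxiliary estimate in projective coordinates, itself proved by
curve selection in a space of points and multipliers. That method goes back to
\cite[Lemma 3.2]{Pa}; for later versions of the result see \cite{Di,DG}. We
keep the idea of comparing orders along an arc. However, we select the arc
directly in the set where $t$-regularity degenerates, and the linear inequality
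\eqref{eq:linear} replaces the auxiliary estimate and the multipliers. This
also gives an explicit comparison of the constants, and it shows that
$t$-regularity is independent of the chart, a fact which \cite{DRT} has to
quote. Jelonek's equivalence is reproved in a few lines.

\section{Three conditions at a point at infinity}\label{s:def}

\subsection{Semi-algebraic tools}\label{ss:tools}
For a $C^1$ mapping $g$ into $\bR^q$, let $\Sing g$ be the set where its rank
is less than $q$. A semi-algebraic subset of $\bR^q$ has dimension $\le q-1$
exactly when its interior is empty \cite[\S2.8]{BCR}. We use three other
standard facts.

\smallskip\noindent
\emph{Tarski-Seidenberg theorem} \cite[\S2.2]{BCR}. A set defined by a first
order formula from semi-algebraic data is semi-algebraic. This covers images,
closures, derivatives and critical loci.

\smallskip\noindent
\emph{Curve selection} \cite[Proposition 8.1.13]{BCR}. If $W\subset\bR^q$ is
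semi-algebraic and $w\in\overline W$, there is an analytic arc
$\alpha:(-1,1)\to\bR^q$ with $\alpha(0)=w$ and $\alpha(s)\in W$ for $s>0$.

\smallskip\noindent
\emph{Sard's theorem.} If $g$ is a semi-algebraic $C^1$ mapping from a
semi-algebraic submanifold to $\bR^q$, then $g(\Sing g)$ has empty interior.
(Otherwise $g_{|\Sing g}$ has a semi-algebraic section $h$ over some ball, and
$h$ is $C^1$ on a smaller ball \cite[Chapters 6 and 7]{vdD}. Differentiating
$g\circ h=\mathrm{id}$ gives a contradiction.)

\subsection{The two metric conditions}\label{ss:metric}
Until the end of \S\ref{s:equiv}, $f:\bR^n\to\bR^p$ is semi-algebraic and
$C^1$. Let $\bX$ be the closure of $\graph f$ in $\bP^n\times\bR^p$ and let
$\bX^\infty:=\bX\setminus\graph f$. We fix a point
\[
 p_0=([0:u],t_0)\in\bX^\infty,\qquad \|u\|=1,
\]
and abbreviate $(x,f(x))\to p_0$ to $x\to p_0$.

For a linear mapping $A$ from a Euclidean space to $\bR^p$, Rabier's function
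is $\nu(A):=\min_{\|\varphi\|=1}\|A^*\varphi\|$. For a $p\times n$ matrix $A$,
Gaffney's function is
\[
 \gamma(A):=\Big(\sum_I M_I^2\Big/\sum_{J,i}M_J(i)^2\Big)^{1/2}.
\]
Here $M_I$ runs over the $p\times p$ minors, and $M_J(i)$ over the
$(p-1)\times(p-1)$ minors omitting row $i$. The empty minor is $1$, and
$\gamma(A):=0$ if the denominator vanishes.

\begin{definition}\label{d:metric}
The mapping $f$ is \emph{$KOS$-regular at $p_0$} if
\[
 m:=\liminf_{x\to p_0}\|x\|\,\nu(\D f(x))\in[0,\infty]
\]
is nonzero. It satisfies the \emph{Malgrange-Gaffney condition at $p_0$} if the
same holds with $\gamma$ in place of $\nu$. The set $K_\infty(f)$ consists of
the limits of $f(x_k)$ along sequences with $\|x_k\|\to\infty$ and
$\|x_k\|\nu(\D f(x_k))\to0$.
\end{definition}

\begin{remark}
Thus $KOS$-regularity fails when $\|x_k\|\nu(\D f(x_k))\to 0$ along a sequence
tending to $p_0$ itself. This is the meaning used in the proof of
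\cite[Theorem 3.1]{DRT}. The wording of \cite[Definition 2.7]{DRT} could be
read as asking only that $t_0\in K_\infty(f)$, but the theorem would then be
false. Indeed, $f=x_1+x_1^2x_2$ has $0\in K_\infty(f)$, and it is $t$-regular
at $([0:1:0],0)$ by Lemma \ref{l:chart} below.
\end{remark}

\subsection{\texorpdfstring{$t$}{t}-regularity in a chart}
Choose $j$ with $u_j\ne0$, and let $e_j$ be the $j$-th basis vector of $\bR^n$.
The chart $U_j=\{x_j\neq0\}$ of $\bP^n$ has coordinates
$(y_0,y)\in\bR\times e_j^\perp$, related to the affine ones by
\[
 x=(e_j+y)/y_0 .
\]
We call \emph{slices} the intersections of $\graph f$ with the levels of $y_0$
in $U_j\times\bR^p$. The following spells out \cite[Definitions 2.4 and
2.5]{DRT}.

\begin{definition}\label{d:treg}
A hyperplane is \emph{characteristic at $p_0$} if it is a limit of hyperplanes
$H_k$, where $H_k$ contains the tangent space of a slice at a point $q_k$, and
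$q_k\to p_0$. The mapping $f$ is \emph{$t$-regular at $p_0$} if no such
hyperplane contains $\bR^n\times\{0\}$.
\end{definition}

For a unit vector $e\in\bR^n$ put
\[
 \nu_e(A):=\nu(A_{|e^\perp}),\qquad
 m_e:=\liminf_{x\to p_0}\|x\|\,\nu_e(\D f(x)).
\]
The adjoint of $A_{|e^\perp}$ is $A^*$ followed by the orthogonal projection
to $e^\perp$. Hence $\nu_e\le\nu$ and $m_e\le m$.

\begin{lemma}\label{l:chart}
The mapping $f$ is $t$-regular at $p_0$, in the chart $U_j$, if and only if
$m_{e_j}>0$.
\end{lemma}

\begin{proof}
The slice through $(x,f(x))$ is the graph of $y\mapsto f(x_j(e_j+y))$, with
$x_j$ fixed. Its differential at this point is $B=x_j\D f(x)_{|e_j^\perp}$, so
the normal vectors to the slice are the vectors
$(\lambda,-B^*\varphi,\varphi)$ with $\lambda\in\bR$, $\varphi\in\bR^p$.
If unit normal vectors converge to a vector $(0,0,\varphi)$ along a sequence
$x\to p_0$, then $\nu(B)\to0$. Conversely, if $\nu(B)\to0$, take $\lambda=0$
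and unit vectors $\varphi$ realizing $\nu(B)$; a subsequence has a limit of that
form. It remains to note that $|x_j|/\|x\|\to|u_j|\neq0$.
\end{proof}

\section{The three conditions are equivalent}\label{s:equiv}

\begin{theorem}[{\cite[Theorem 3.1]{DRT}}]\label{t:equiv}
For a semi-algebraic $C^1$ mapping $f:\bR^n\to\bR^p$, $n>p>0$, and a point
$p_0\in\bX^\infty$, each of the following conditions implies the other two:
\begin{enumerate}
\item $t$-regularity at $p_0$, in any one chart containing $p_0$;
\item $KOS$-regularity at $p_0$;
\item the Malgrange-Gaffney condition at $p_0$.
\end{enumerate}
\end{theorem}

\begin{proof}
\textbf{(a)$\Leftrightarrow$(b).} Put $e=e_j$. By Lemma \ref{l:chart} it is
enough to show that
\begin{equation}\label{eq:compare}
 |\la e,u\ra|\,m\le m_e\le m ,
\end{equation}
and only the left inequality remains to be proved.

For every linear $A:\bR^n\to\bR^p$, every unit vector $e$ and every
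$v\in\bR^n$,
\begin{equation}\label{eq:linear}
 |\la e,v\ra|\,\nu(A)\le\|v\|\,\nu_e(A)+\|Av\|.
\end{equation}
Indeed, take a unit vector $\varphi$ such that $A^*\varphi=\eta+\lambda e$ with
$\eta\perp e$ and $\|\eta\|=\nu_e(A)$. Since
$\la\varphi,Av\ra=\la\eta,v\ra+\lambda\la e,v\ra$, we have
\[
 \la e,v\ra A^*\varphi
 =\big(\la e,v\ra\eta-\la\eta,v\ra e\big)+\la\varphi,Av\ra e .
\]
The vector in parentheses has squared norm
$\la e,v\ra^2\|\eta\|^2+\la\eta,v\ra^2$, which is at most $\|v\|^2\|\eta\|^2$
by Bessel's inequality. This gives \eqref{eq:linear}.

We may assume that $m_e<\infty$. Let $c>m_e$. Then $p_0$ is in the closure of
the graph of $f$ over the semi-algebraic set
$Z=\{x\mid \|x\|\nu_e(\D f(x))<c\}$. Curve selection in $U_j\times\bR^p$ gives
an analytic arc $(y_0(s),y(s),t(s))$ starting at $p_0$ such that, for $s>0$,
\[
 x(s):=\frac{e_j+y(s)}{y_0(s)}\in Z,\qquad f(x(s))=t(s).
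\]
The Laurent series of $x(s)$ begins with $as^{-k}$, where $k\ge1$ and $a$ is a
nonzero multiple of $u$. The series of $v(s):=-sx'(s)/k$ begins with the same
term. Hence, as $s\to0^+$,
\begin{equation}\label{eq:arc}
 v=x+o(\|x\|),\qquad \D f(x)\,v=-s\,t'(s)/k\to0 .
\end{equation}
Inserting $A=\D f(x)$ and this $v$ in \eqref{eq:linear}, we find along the arc
\[
 \big(|\la e,u\ra|+o(1)\big)\,\|x\|\,\nu(\D f(x))\le c+o(1).
\]
So $|\la e,u\ra|\,m\le c$ for every $c>m_e$, which proves \eqref{eq:compare}.

\smallskip\noindent
\textbf{(b)$\Leftrightarrow$(c).} We check that
$\nu(A)/\sqrt p\le\gamma(A)\le\nu(A)$. If $A$ has rank less than $p$, all three
terms vanish. Otherwise $G=AA^*$ is positive definite, with least eigenvalue
$\nu(A)^2$. By the Cauchy-Binet formula, $\sum_IM_I^2=\det G$, and
$\sum_JM_J(i)^2$ is the $(i,i)$ cofactor of $G$. Therefore
$\gamma(A)^{-2}=\tr G^{-1}$, and this trace lies between $\nu(A)^{-2}$ and
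$p\,\nu(A)^{-2}$.
\end{proof}

\section{Tangency to large spheres and atypical values}\label{s:rho}

Let $X\subset\bR^n$ be a $C^2$ submanifold, let $f:X\to\bR^p$ be a $C^1$
mapping, and let $\rho_E(x):=\|x\|$. A value is \emph{typical} if $f$ is a
topologically trivial fibration, possibly with empty fibre, over some ball
around it. The other values form the set $B(f)$.

\begin{definition}[{\cite[Definition 5.2]{DRT}}]\label{d:S}
The \emph{Milnor set} of $f$ is
$\cM(f):=\Sing(f,\rho_E)\subset X\setminus\{0\}$. Put
\[
 S(f):=\{t\in\bR^p\mid \exists\,x_k\in\cM(f),\ \|x_k\|\to\infty,\
 f(x_k)\to t\}
\]
and $A_{\rho_E}:=f(\Sing f)\cup S(f)$.
\end{definition}

\begin{theorem}[{\cite[Theorem 5.7]{DRT}}]\label{t:sard}
Suppose that $f:X\to\bR^p$ is of class $C^2$ and that $\dim X>p>0$.
\begin{enumerate}
\item \textbf{Fibration.} The set $S(f)$ is closed. If $X$ is closed in
$\bR^n$, then $A_{\rho_E}$ is closed as well, and $f$ is a locally trivial
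fibration over every connected component of $\bR^p\setminus A_{\rho_E}$; thus
$B(f)\subset A_{\rho_E}$.
\item \textbf{Morse-Sard at infinity.} If $X$ and $f$ are semi-algebraic, with
$X$ closed or not, then $S(f)$ and $A_{\rho_E}$ are semi-algebraic and have
dimension at most $p-1$.
\end{enumerate}
\end{theorem}

The proof, in \S\ref{s:proof}, is independent of Theorem \ref{t:equiv}. The
link between the two theorems is the following inclusion
\cite[Corollary 5.8]{DRT}. We derive it from \eqref{eq:linear} by the argument
of \cite[\S2.3]{DT}.

\begin{corollary}
If $f:\bR^n\to\bR^p$ is semi-algebraic and $C^1$, $n>p>0$, then
$S(f)\subset K_\infty(f)$.
\end{corollary}

\begin{proof}
Let $t_0\in S(f)$. As $\bP^n$ is compact, the graph of $f$ over $\cM(f)$
accumulates at some point $([0:u],t_0)$. Select an arc as in \S\ref{s:equiv},
with $Z=\cM(f)$. Along it $\nu_e(\D f(x))=0$ for $e=x/\|x\|$, so
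\eqref{eq:linear} and \eqref{eq:arc} give $\|x\|\nu(\D f(x))\to0$.
\end{proof}

\section{Proof of Theorem \ref{t:sard}}\label{s:proof}

Consider the mapping $\Psi$ and its set of critical values $\Delta$:
\[
 \Psi:=(f,1/\rho_E):X\setminus\{0\}\to\bR^p\times\bR,\qquad
 \Delta:=\Psi(\Sing\Psi).
\]
We write $(t,\sigma)$ for the coordinates of the target, so that $\sigma>0$ on
$\Delta$. Since $\Sing\Psi=\cM(f)$, Definition \ref{d:S} says precisely that
\begin{equation}\label{eq:S}
 S(f)=\{t\in\bR^p\mid (t,0)\in\overline\Delta\}.
\end{equation}

\subsection{Proof of (b)}\label{ss:b}
The sets $f(\Sing f)$ and $\Delta$ are semi-algebraic, and by \eqref{eq:S} so
is $S(f)$. By Sard's theorem, $f(\Sing f)$ and $\Delta$ have empty interior. It
remains to bound the dimension of $S(f)$.

Like any semi-algebraic set, $\Delta$ is a finite union of nonempty sets
\[
 \{P_i=0,\ Q_{i1}>0,\dots,Q_{il}>0\}
\]
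defined by polynomials. None of these sets is open, so no $P_i$ is the zero
polynomial. Hence $P=\prod_iP_i$ is a nonzero polynomial vanishing on $\Delta$.
Divide $P$ by the highest power of $\sigma$ that divides it, and call the
quotient $P$ again. Now $P(t,0)$ is a nonzero polynomial in $t$. As $\sigma>0$
on $\Delta$, the new $P$ still vanishes on $\Delta$, hence on
$\overline\Delta$. By \eqref{eq:S},
\[
 S(f)\subset\{t\in\bR^p\mid P(t,0)=0\},
\]
and therefore $\dim S(f)\le p-1$. \qed

\begin{example}
For $f=(x_1^2,x_1x_2)$ on $\bR^3$, the Milnor set is given by $x_1x_3=0$. One
may take $P=t_1-\sigma^2(t_1^2+t_2^2)$, which yields
$S(f)\subset\{t_1=0\}$. By \cite[Example 5.10]{DRT} this is an equality.
\end{example}

\subsection{Proof of (a)}\label{ss:a}
By \eqref{eq:S}, $S(f)$ is closed. Let $X$ be closed and let
$t_0\notin A_{\rho_E}$. Again by \eqref{eq:S}, there are an open ball $D$
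centred at $t_0$ and a number $R>0$ such that $D\times[0,1/R]$ does not meet
$\overline\Delta$. Shrink $D$ so that it also avoids the compact set
$f(\Sing f\cap\{\|x\|\le R\})$. On $Y:=f^{-1}(D)$, the mapping $(f,\rho_E)$ is
then a submersion where $\|x\|\ge R$, and $f$ is a submersion everywhere. In
particular $D\cap A_{\rho_E}=\emptyset$, so $A_{\rho_E}$ is closed.

There are $C^1$ vector fields $w_1,\dots,w_p$ on $Y$ such that
\[
 \D f_l(x)\,w_i(x)=\delta_{il}\ \text{ for all }x\in Y,\qquad
 \la w_i(x),x\ra=0\ \text{ if }\|x\|\ge R .
\]
Near a point with $\|x\|\ge R$, take the first $p$ coordinate fields of a $C^2$
chart beginning with $f_1,\dots,f_p,\rho_E$. Near any other point, do the same
with a chart beginning with $f_1,\dots,f_p$ whose domain lies in
$\{\|x\|<R\}$. Both conditions are preserved by convex combinations, so a
partition of unity gives global fields.

Let $x\in Y$ and $b\in\bR^p$ with $f(x)+b\in D$. The trajectory $x(s)$ of
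$\sum_ib_iw_i$ starting at $x$ satisfies
\[
 f(x(s))=f(x)+sb,\qquad \|x(s)\|\le\max(R,\|x\|).
\]
Since $X$ is closed and $D$ is convex, these relations confine it to a compact
subset of $Y$ for $0\le s\le1$. So $\Phi_b(x):=x(1)$ is defined, and it is $C^1$
in $(b,x)$. The mapping
\[
 f^{-1}(t_0)\times D\to Y,\qquad (x,t)\mapsto\Phi_{t-t_0}(x),
\]
has the inverse $z\mapsto(\Phi_{t_0-f(z)}(z),f(z))$, and it trivializes $f$
over $D$. \qed

\begin{remark}
If $X$ is closed and one only assumes $t_0\notin S(f)$, the same construction
works on $Y=f^{-1}(D)\cap\{\|x\|>R\}$, where every trajectory stays on a
sphere. This is the triviality at infinity of \cite[Proposition 6.4]{DRT}.
\end{remark}

\begin{remark}
Throughout \S\ref{s:proof} one may replace $\rho_E$ by any proper $C^2$
function $\rho:\bR^n\to[0,\infty)$, semi-algebraic in (b), defining $\Psi$ on
$X\cap\{\rho>0\}$ and taking fields tangent to the levels of $\rho$. For (b),
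class $C^1$ suffices. The division by $\sigma$ in \S\ref{ss:b} is an elementary
substitute for the standard inequality
$\dim(\overline\Delta\setminus\Delta)<\dim\Delta$, $\Delta\ne\emptyset$
\cite[Chapter 4, (1.8)]{vdD}. Using that inequality instead, one gets (b) in
every o-minimal structure on the real field.
\end{remark}

\end{document}
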